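\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}
\def\ve{\mathbf{e}}
\def\vv{\mathbf{v}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}

\begin{document}

\title{Hilbert--Kamke problem with Fourier coefficients of cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_1(n),\ldots,a_d(n)$ be the integer Fourier coefficients of cusp
forms on $\Gamma_1(N)$ of integral or half-integral weights
$k_j\ge 3/2$. The forms need not be Hecke eigenforms. We show that for
some $s$, depending only on the forms, the system
$$
\sum_{i=1}^{s}a_j(n_i)=M_j,\qquad 1\le j\le d,
$$
is solvable whenever the right-hand side lies in the lattice generated
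by the coefficient vectors. If the weights are all integral or all
half-integral, one can take
$$
n_i\ll 1+\max_{1\le j\le d}|M_j|^{2/(k_j-1)}.
$$
As applications, we solve Waring's problem for Hecke operators and for
the Fourier coefficients of Siegel cusp forms.
\end{abstract}

\section{Introduction}

Let $k\ge 3/2$ be an integer or half an odd integer, and let $4\mid N$.
Denote by $S_k(N)$ the space of cusp forms
$$
f(z)=\sum_{n=1}^{\infty}a(n)e^{2\pi inz}
$$
of weight $k$ for $\Gamma_1(N)$. We rely on the following standard
facts.
\begin{itemize}
\item $S_k(N)$ has a finite basis consisting of forms with integer
coefficients.
\item $a(n)\ll n^{k/2}$, and $f(x+iy)\to 0$ as $y\to 0+$ for every
rational $x$.
\item If $f\ne 0$, then $\sum_{n\le x}|a(n)|^2\asymp x^k$ for large $x$
(Rankin and Selberg).
\item For a prime $p\equiv 1\pmod N$, the Hecke operator at $p$ sends
$f$ to the form in $S_k(N)$ whose $n$th coefficient is
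$$
\begin{array}{ll}
a(pn)+p^{k-1}a(n/p) & \mbox{if } k\in\Z,\\[4pt]
a(p^2n)+\left(\frac np\right)p^{k-3/2}a(n)+p^{2k-2}a(n/p^2)
& \mbox{if } k\notin\Z.
\end{array}
$$
Here $a(x)=0$ for $x\notin\Z$.
\item If $k\in\Z$, then $a(n)\ll n^{(k-1)/2+\varepsilon}$ (Deligne).
Together with the Shimura correspondence this gives
$a(tm^2)\ll m^{k-1+\varepsilon}$ for every $k\ge 2$, integral or not,
and every fixed squarefree $t$.
\end{itemize}
Proofs can be found in \cite{Cip,Del,Iw,Ran,SS,Shim1,Shim2}.

Shparlinski~\cite{Sh} proved that the values $\tau(n)$, $n\le p^4$, of
the Ramanujan function form an additive basis of bounded order modulo a
prime $p$. Garaev, Garcia and Konyagin~\cite{GGK} showed that every
integer is a sum of $74000$ values of $\tau$. Garc\'{\i}a and
Nicolae~\cite{GN} obtained the analogous result for all newforms on
$\Gamma_0(N)$ with integer coefficients. Related questions in residue
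rings are studied in~\cite{BBG,BKM}. The results of~\cite{GGK,GN}
concern one equation and one multiplicative function with values in
$\Z$.

The Hilbert--Kamke problem~\cite{Ark,Kam} asks for the simultaneous
representation of several integers by sums of different powers of the
same variables. We solve its analogue for an arbitrary finite
collection of cusp forms. As far as we know, the question was open even
for a single general cusp form, whose coefficients are not
multiplicative.

\begin{theorem}
\label{thm:main}
For $1\le j\le d$ let $f_j\in S_{k_j}(N)$, $k_j\ge 3/2$, have integer
coefficients $a_j(n)$. Let $L\subset\Z^d$ be the group generated by the
vectors $\va(n)=(a_1(n),\ldots,a_d(n))$. There is a positive integer
$s$ such that for every $(M_1,\ldots,M_d)\in L$ the system
\begin{equation}
\label{eqn:system}
\sum_{i=1}^{s}a_j(n_i)=M_j,\qquad 1\le j\le d,
\end{equation}
is solvable in positive integers $n_1,\ldots,n_s$. Moreover, put
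$$
X=1+\max_{1\le j\le d}|M_j|^{2/(k_j-1)}.
$$
Then one can take $n_i\ll X$ if the weights are all integral or all
half-integral, and $n_i\ll X^3$ in general.
\end{theorem}

Membership of $L$ is clearly necessary. For linearly independent forms
$L$ has finite index in $\Z^d$, so the condition is a finite system of
congruences. In contrast with the classical problem, there is no
condition on the relative sizes of the $M_j$. For integral weights
Deligne's bound shows that the exponents $2/(k_j-1)$ cannot be lowered
when the forms are linearly independent.

In particular, if $f_j=\Delta^j$, where $\Delta=\sum\tau(n)e^{2\pi inz}$,
then $L=\Z^d$ and \eqref{eqn:system} is solvable for all integers
$M_1,\ldots,M_d$. For another example, let
$$
\prod_{n=1}^{\infty}(1-x^n)^r=\sum_{n=0}^{\infty}p_r(n)x^n,\qquad r\ge 3.
$$
Theorem~\ref{thm:main}, applied to $\eta(24z)^r$, shows that every
integer $M$ is a sum of $O_r(1)$ values $p_r(n)$ with
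$n\ll 1+|M|^{4/(r-2)}$. The case $r=24$ is the one treated
in~\cite{GGK}.

Applying Theorem~\ref{thm:main} to a basis of a whole space of forms,
we obtain two further results.

\begin{theorem}
\label{thm:hecke}
Let $k\ge 2$ be even, let $N\ge 1$, and let $\mathbb T$ be the ring
generated by the Hecke operators $T_n$, $n\ge1$, on $S_k(\Gamma_0(N))$.
Fix an operator norm. There is $s=s(k,N)$ such that every
$T\in\mathbb T$ can be written as
$$
T=T_{n_1}+\ldots+T_{n_s},\qquad n_i\ll 1+\|T\|^{2/(k-1)}.
$$
\end{theorem}

In particular, the coefficients of any newform on $\Gamma_0(N)$ form an
additive basis of finite order for the ring $\Z[a(2),a(3),\ldots]$,
whatever the degree of its field of fractions.

\begin{theorem}
\label{thm:siegel}
Let $F$ be either a form in $S_k(N)$, $k\ge 3/2$, or a Siegel cusp form
for ${\rm Sp}_{2g}(\Z)$, $g\ge2$, of integral weight $k\ge g/2+1$. Its
Fourier coefficients may be any complex numbers. There is $s=s(F)$ such
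that every element of the additive group generated by these
coefficients is a sum of at most $s$ of them.
\end{theorem}

The letters $p,q$, with or without subscripts, stand for primes. Implied
constants may depend on the forms, their weights and level, and
$\varepsilon$. An empty sum is equal to zero.

\section{Preliminary statements}

We need the upper bound contained in Hua's asymptotic formula for the
Waring--Goldbach problem with a polynomial~\cite[Chapter~VII]{Hua}.

\begin{lemma}
\label{lem:hua}
Let $G\in\Z[x]$ have degree $w\ge 1$ and positive leading coefficient.
There is $r=r(w)$ such that for large $M$ the number of solutions of
$$
G(p_1)+\ldots+G(p_r)=M
$$
is $O\bigl(M^{r/w-1}(\log M)^{-r}\bigr)$, the constant depending on $G$.
\end{lemma}

We use it in the following form, obtained by an argument in the manner
of Schnirelmann.

\begin{lemma}
\label{lem:signed}
Let $G$ be as in Lemma~\ref{lem:hua} and let $\delta>0$. There are
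positive integers $c,l$, depending only on $G$ and $\delta$, with the
following property. If $P$ is large and $\cP$ is a set of at least
$\delta P/\log P$ primes in $(P,2P]$, then for every integer $h$ with
$|h|\le P^w$ the number $ch$ is a sum of at most $l$ terms $\pm G(p)$,
$p\in\cP$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $G$ and $\delta$. The sums
$G(p_1)+\ldots+G(p_r)$, $p_i\in\cP$, have order $P^w$. By
Lemma~\ref{lem:hua} they take $\gg P^w$ different values. Subtract the
least value from each of them and call the resulting set $\cA$. Put
$H=\max\cA$ and $\gamma=\gcd\cA$. Then
$$
H\asymp|\cA|\asymp P^w,\qquad \gamma\le H/(|\cA|-1)\le C
$$
for some integer constant $C$.

Join two elements of $\gamma\Z/H\Z$ if they differ by an element of
$\pm\cA$. This graph is connected and has at most $H$ vertices. Each
ball of radius $1$ contains at least $|\cA|-1$ vertices, and the balls
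centred at every third vertex of a shortest path are disjoint. Hence the
diameter is at most $3C$.

Take $c=C!$. Then $ch$ is a sum of at most $3C$ elements of $\pm\cA$ and
a multiple $jH$ of $H$. Comparing sizes gives $j\ll1$. Since $H\in\cA$,
the lemma follows.
\end{proof}

The next lemma is a vector version of the maximal set argument
of~\cite[Section~3]{GGK}. The device of combining such a statement with
the Hecke relation and Hua's theorem is also taken from that paper.

\begin{lemma}
\label{lem:max}
Fix positive integers $r$ and $C$. Let $\cP$ be a finite set and let
$\phi:\cP\to\Z^r$ have all its coordinates at most $P^C$ in absolute
value, where $P\ge1$. There is $\cQ\subset\cP$ with $|\cQ|\ll P^{1/2}$
such that for every $p\in\cP\setminus\cQ$,
$$
\phi(p)=\sum_i\delta_i\phi(q_i),\qquad q_i\in\cQ,\quad \delta_i=\pm1,
$$
where the sum has fewer than $4Cr$ terms.
\end{lemma}

\begin{proof}
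Put $l=2Cr$. Let $\cQ\subset\cP$ be maximal with the property that the
sums of $\phi$ over its subsets of at most $l$ elements are pairwise
different. Then $\binom{|\cQ|}{l}\ll P^{Cr}$, so $|\cQ|\ll P^{1/2}$. If
$p\notin\cQ$, two different subsets of $\cQ\cup\{p\}$ with at most $l$
elements have the same sum. After removing their common elements we may
assume that they are disjoint. They cannot both lie in $\cQ$, so exactly
one of them contains $p$.
\end{proof}

We now pass from the given forms to whole spaces. For each weight $k$
occurring among $k_1,\ldots,k_d$, choose a $\Z$-basis of the group of
forms in $S_k(N)$ with integer coefficients. Let $\vb_k(n)$ be the column
of the $n$th coefficients of this basis. These columns are the blocks of
a vector $\vb(n)\in\Z^D$, and the coordinates of the block $\vb_k(n)$
are said to have weight $k$.

The Hecke operators listed in the introduction preserve integrality of
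coefficients. So for $p\equiv1\pmod N$ there are integer matrices
$A_p=A_{p,k}$ such that, for all $n\ge1$,
\begin{align}
A_p\vb_k(n)&=\vb_k(pn)+p^{k-1}\vb_k(n/p), && k\in\Z,
\label{eqn:int}\\
A_p\vb_k(n)&=\vb_k(p^2n)+\Bigl(\frac np\Bigr)p^{k-3/2}\vb_k(n)
+p^{2k-2}\vb_k(n/p^2), && k\notin\Z.
\label{eqn:half}
\end{align}
Finitely many of the $\vb_k(n)$ span the block. Hence the entries of
$A_p$ are bounded by a fixed power of $p$.

The following lemma will remove all minus signs. It rests on the
classical fact that the coefficients of a cusp form change sign,
see~\cite{KKP}.

\begin{lemma}
\label{lem:group}
Let $\cN$ be the set of positive integers in a union of residue classes
to a fixed modulus. Every element of the group generated by the vectors
$\vb(n)$, $n\in\cN$, is a sum of such vectors, repetitions being
allowed.
\end{lemma}

\begin{proof}
Let $W$ be the real span of these vectors. Suppose that the convex cone
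which they generate is not $W$. Then there is a real linear form $\ell$
such that the numbers $\ell(\vb(n))$, $n\in\cN$, are nonnegative and not
all zero. The function
$$
\sum_{n\in\cN}\ell(\vb(n))e^{-2\pi ny}
$$
is then positive and increases as $y$ decreases. On the other hand, it
is a finite linear combination of functions $f(x+iy)$, with $f$ a cusp
form and $x$ rational. So it tends to $0$ as $y\to0+$, a contradiction.

Thus, for $n\in\cN$, the vector $-\vb(n)$ is a nonnegative combination
of vectors $\vb(m)$, $m\in\cN$. By Carath\'eodory's theorem we may take
these to be linearly independent, and then the coefficients are
rational. Hence $-c\vb(n)$ is a sum of vectors $\vb(m)$, $m\in\cN$, for
some integer $c\ge1$. Adding $c-1$ copies of $\vb(n)$, we obtain the
same for $-\vb(n)$.
\end{proof}

For a single half-integral weight, the next lemma is essentially a
theorem of Vign\'eras~\cite{Vig}.

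\begin{lemma}
\label{lem:span}
Let $\cT$ be a finite set of squarefree positive integers. Let $W_\cT$
be the rational span of the vectors $\vb(n)$ for which the squarefree
part of $n$ is not in $\cT$. Then $W_\cT$ contains every coordinate
vector of weight at least $2$. Moreover, $W_\emptyset=\Q^D$.
\end{lemma}

\begin{proof}
A linear form vanishing on $W_\cT$ corresponds to a sum $\sum_kg_k$,
$g_k\in S_k(N)$, whose coefficients vanish outside the set
$E=\{tm^2:t\in\cT,\ m\ge1\}$. Suppose that the linear form is nonzero.
Let $k$ be the largest weight with $g_k\ne0$, and let $\beta(n)$ be the
coefficients of $g_k$. For $n\notin E$ the number $-\beta(n)$ is a sum
of coefficients of forms of lower weight. Therefore
$$
\sum_{n\le x,\ n\notin E}|\beta(n)|^2\ll x^{k-1/2}.
$$
If $k\ge2$, then also
$$
\sum_{n\le x,\ n\in E}|\beta(n)|^2\ll
\sum_{m\le\sqrt x}m^{2k-2+2\varepsilon}\ll x^{k-1/2+\varepsilon}.
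$$
If $\cT=\emptyset$, the last sum over $E$ is empty for every $k$. In
both cases we contradict the Rankin--Selberg estimate. So the linear
form involves only coordinates of weight $3/2$, and it is zero when
$\cT=\emptyset$.
\end{proof}

Let $\Lambda$ be the group generated by all the $\vb(n)$. By
Lemma~\ref{lem:span}, there is an integer $c_0\ge1$ with
\begin{equation}
\label{eqn:index}
c_0\Z^D\subset\Lambda.
\end{equation}

Our last lemma will be used to cancel the middle term
of~\eqref{eqn:half}. The dependence of that term on the Legendre symbol
was exploited for other purposes by Bruinier~\cite{Br}.

\begin{lemma}
\label{lem:two}
Let $\ve$ be a coordinate vector of weight at least $2$. There are a
prime $p_0\equiv1\pmod N$ and a positive integer multiple $\vv$ of $\ve$
with the following property. For each $\sigma\in\{1,-1\}$, both $\vv$
and $-\vv$ are sums of vectors $\vb(m)$ with
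$\bigl(\frac m{p_0}\bigr)=\sigma$.
\end{lemma}

\begin{proof}
Let $\cT(y)$ be the set of squarefree integers with no prime factor
exceeding $y$. The spaces $W_{\cT(y)}$ decrease as $y$ grows. So for all
large $y$ they are equal to one space $W$, and $\ve\in W$ by
Lemma~\ref{lem:span}. Put $r=\dim W$.

Increasing $y$ at each step, we can choose $m_1,\ldots,m_{2r}$ in
succession so that each of the lists
$$
\vb(m_1),\ldots,\vb(m_r)\qquad\mbox{and}\qquad
\vb(m_{r+1}),\ldots,\vb(m_{2r})
$$
is a basis of $W$, and the squarefree part of $m_i$ has a prime factor
not dividing $Nm_1\cdots m_{i-1}$. By quadratic reciprocity, the Chinese
remainder theorem and Dirichlet's theorem, there is a prime
$p_0\equiv1\pmod N$ for which $m_1,\ldots,m_r$ are quadratic residues
and $m_{r+1},\ldots,m_{2r}$ are nonresidues. Some positive multiple
$\vv$ of $\ve$ is an integer combination of each of the two bases. It
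remains to apply Lemma~\ref{lem:group} to the residues and to the
nonresidues modulo $p_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By a {\it $Y$-sum} we mean a sum of $O(1)$ vectors $\vb(n)$ with
$n\ll Y$, all taken with the plus sign. Fix a coordinate vector $\ve$,
of weight $k$. We first prove that there is an integer $c\ge1$ such
that, for every integer $h$ and $Y=1+|h|^{2/(k-1)}$, the following
holds.
\begin{itemize}
\item[(A)] If $k\in\Z$, then some $Y$-sum agrees with $ch\ve$ in all
coordinates of integral weight.
\item[(B)] If $k\notin\Z$, then $ch\ve$ is a $Y$-sum.
\end{itemize}

\bigskip

We start with (A). Put $\vv=c_0\ve$. By~\eqref{eqn:index} and
Lemma~\ref{lem:group}, we can fix representations of $\vv$ and of $-\vv$
as sums of vectors $\vb(m)$. Let $P$ be large, and in particular larger
than all these indices $m$. Let $\cP$ be the set of primes
$p\equiv1\pmod N$ in $(P,2P]$, so that $|\cP|\gg P/\log P$.

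For different $p,q\in\cP$ and any of the fixed indices $m$,
formula~\eqref{eqn:int} gives
$$
\vb_k(mpq)=A_pA_q\vb_k(m),\qquad
\vb_k(mp^2)=(A_p^2-p^{k-1})\vb_k(m).
$$
The corresponding formulas hold in every other block of integral weight,
and in those blocks $\vv$ vanishes. Now multiply all the indices in the
representations of $\pm\vv$ by $pq$ or by $p^2$. We find that each of
the vectors
\begin{equation}
\label{eqn:pieces}
\pm A_pA_q\vv,\qquad \pm(A_p^2-p^{k-1})\vv
\end{equation}
agrees with a $P^2$-sum in all coordinates of integral weight. Here and
below, matrices applied to $\vv$ act on the block of weight $k$.

Apply Lemma~\ref{lem:max} with $\phi(p)=A_p$. For
$p\in\cP\setminus\cQ$ we get $A_p=\sum_i\delta_iA_{q_i}$, with $O(1)$
terms and all $q_i\ne p$. Then
$$
p^{k-1}\vv=\sum_i\delta_iA_pA_{q_i}\vv-(A_p^2-p^{k-1})\vv.
$$
So both $p^{k-1}\vv$ and $-p^{k-1}\vv$ are sums of $O(1)$
vectors~\eqref{eqn:pieces}. Since $|\cP\setminus\cQ|\gg P/\log P$, we may
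use Lemma~\ref{lem:signed} with $G(x)=x^{k-1}$. Taking
$P=P_0+|h|^{1/(k-1)}$, with a large constant $P_0$, we obtain~(A).

\bigskip

We turn to (B). Put $u=k-3/2$ and $w=2k-2=2u+1$.

If $u\ge1$, take $\vv$ and $p_0$ from Lemma~\ref{lem:two}, and fix the
representations of $\pm\vv$ which it gives for $\sigma=1$ and for
$\sigma=-1$. Let $Q$ be the product of $N$ and all the indices $m$ which
occur in them. Then $p_0\nmid Q$. Let $\cP$ be the set of primes
$p\equiv p_0\pmod Q$ in $(P,2P]$.

If $u=0$, take $\vv=c_0\ve$, fix representations of $\pm\vv$ by
Lemma~\ref{lem:group}, and define $Q$ in the same way. Let $\cP$ be the
set of primes $p\equiv1\pmod Q$ in $(P,2P]$. In this case only the value
$\sigma=1$ is used.

In both cases $|\cP|\gg P/\log P$. Since $4m\mid Q$, every index $m$ in
a representation attached to $\sigma$ satisfies
$$
\Bigl(\frac mp\Bigr)=\sigma\qquad\mbox{for all }p\in\cP.
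$$
Let $p,q\in\cP$ be different and let $n\in\{p^2,p^4,p^2q^2\}$. Applying
\eqref{eqn:int} and~\eqref{eqn:half} repeatedly, we get
$$
\vb(mn)=B^{\sigma}_n\vb(m),
$$
where the block diagonal matrix $B^{\sigma}_n$ depends on $m$ only
through $\sigma$. Consequently, the vectors $\pm B^{\sigma}_n\vv$ are
$P^4$-sums. Only the block of weight $k$ acts on $\vv$. In that block,
writing $U_p=A_p-\sigma p^u$, we have
$$
B^{\sigma}_{p^2}=U_p,\qquad B^{\sigma}_{p^2q^2}=U_pU_q,\qquad
B^{\sigma}_{p^4}=A_pU_p-p^w.
$$
These three formulas are~\eqref{eqn:half} at $m$, $mq^2$ and $mp^2$
respectively.

This time apply Lemma~\ref{lem:max} to the pairs $\phi(p)=(A_p,p^u)$.
For $p\in\cP\setminus\cQ$ it gives $U_p=\sum_i\delta_iU_{q_i}$, for
either value of $\sigma$. Therefore
\begin{align}
\sum_i\delta_iB^{\sigma}_{p^2q_i^2}\vv-B^{\sigma}_{p^4}\vv
&=(p^w-\sigma p^uU_p)\vv\notag\\
&=(p^w+p^{w-1}-\sigma p^uA_p)\vv.
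\label{eqn:key}
\end{align}
If $u\ge1$, add the identities~\eqref{eqn:key} for $\sigma=1$ and
$\sigma=-1$. The matrix $A_p$ cancels. If $u=0$, the right-hand side
of~\eqref{eqn:key} is $(p-U_p)\vv$, and we add $B^{1}_{p^2}\vv$ to it. We
conclude that $\pm G(p)\vv$ are $P^4$-sums for all
$p\in\cP\setminus\cQ$, where
$$
G(x)=\begin{cases}
2(x^w+x^{w-1}) & \mbox{if } u\ge1,\\
x & \mbox{if } u=0.
\end{cases}
$$
In either case $G$ has degree $w$. Take $P=P_0+|h|^{1/w}$ in
Lemma~\ref{lem:signed}. Since $4/w=2/(k-1)$, this proves~(B).

\bigskip

Now let $\mathbf{M}=(M_1,\ldots,M_d)\in L$. Each $f_j$ is an integer
combination of the basis forms of weight $k_j$. Thus $\va(n)=\pi\vb(n)$
for a homomorphism $\pi:\Z^D\to\Z^d$ which is the direct sum of
homomorphisms $\pi_k$, one for each weight. In particular,
$L=\pi\Lambda$. By~\eqref{eqn:index},
$$
\mathbf{M}=\pi\mathbf{r}+c_0\mathbf{M}',\qquad \mathbf{M}'\in\pi\Z^D,
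$$
where $\mathbf{r}$ belongs to a fixed set of representatives of
$\Lambda/c_0\Z^D$. The image of $\pi_k$ is free, so $\pi_k$ has a linear
right inverse on it. Applying these inverses to $\mathbf{M}'$, we find
$\mathbf{t}\in\Lambda$ with $\pi\mathbf{t}=\mathbf{M}$ whose coordinates
of weight $k$ are $O(X^{(k-1)/2})$.

For each coordinate of integral weight, subtract from $\mathbf{t}$ an
$X$-sum given by~(A), so that this coordinate becomes $O(1)$. The other
coordinates of integral weight are not affected. A coordinate of
half-integral weight $k$ changes by $O(X^{k/2})$.

Next use~(B) to make each coordinate of half-integral weight $O(1)$.
This affects no other coordinate. If there are no integral weights,
$X$-sums suffice here. Otherwise $X^3$-sums suffice, because
$k/(k-1)\le3$.

What remains of $\mathbf{t}$ lies in a fixed finite subset of $\Lambda$.
By Lemma~\ref{lem:group} it is a $1$-sum. Thus $\mathbf{t}$ is a sum of
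at most $s_1$ vectors $\vb(n)$ with indices of the required size, where
$s_1$ does not depend on $\mathbf{M}$.

\bigskip

It remains to make the number of summands the same for all $\mathbf{M}$.
Consider the lengths of the nonempty sums of vectors $\vb(n)$ which are
equal to zero. Such sums exist by Lemma~\ref{lem:group}, and their
lengths form an additive semigroup. Let $\gamma$ be its greatest common
divisor. We claim that $\gamma=1$.

Fix a prime $p\equiv1\pmod N$ not dividing $\gamma c_0$. In the block of
weight $k$ put $\mathbf{x}_0=0$ and, for $j\ge1$,
$$
\mathbf{x}_j=\vb_k(p^{j-1})\quad\mbox{if }k\in\Z,\qquad
\mathbf{x}_j=\vb_k(p^{2j-1})\quad\mbox{if }k\notin\Z.
$$
By~\eqref{eqn:int} and~\eqref{eqn:half}, for $j\ge1$ we have
$\mathbf{x}_{j+1}=A_p\mathbf{x}_j-p^{w}\mathbf{x}_{j-1}$, with $w=k-1$
or $w=2k-2$ respectively. Modulo $\gamma c_0$ this recurrence is
reversible, so the sequence is purely periodic. If $\rho$ is a common
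period for all the blocks, then
$$
\vb(p^{2\rho-1})=\gamma\mathbf{y},\qquad
\mathbf{y}\in c_0\Z^D\subset\Lambda.
$$
By Lemma~\ref{lem:group}, $-\mathbf{y}$ is a sum of $l$ vectors $\vb(n)$
for some $l\ge0$. We get a vanishing sum of length $\gamma l+1$. Hence
$\gamma=1$.

It follows that every integer from some $s_2$ on is the length of a
vanishing sum. Fix one such sum of each length between $s_2$ and
$s=s_1+s_2$. Adding the appropriate one to the representation of
$\mathbf{t}$ and applying $\pi$, we obtain~\eqref{eqn:system}. This
completes the proof.

\begin{remark}
Suppose that the forms are linearly independent and have integral
weights. The number of vectors in $L$ with $|M_j|\le X^{(k_j-1)/2}$ has
order $X^{\kappa}$, where $\kappa=\frac12\sum_j(k_j-1)$. So any $s$ for
which the full statement of Theorem~\ref{thm:main} holds is at least
$\kappa$. We do not determine the least admissible $s$, and we do not
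claim that the bound $X^3$ in the mixed case is sharp.
\end{remark}

\begin{remark}
In weights $1/2$ and $1$ the coefficients are $O(n^{\varepsilon})$. For
these weights no bound for the $n_i$ by a power of $\max_j|M_j|$ is
possible.
\end{remark}

\section{Proof of Theorem~\ref{thm:hecke}}

The identity
$$
T_mT_n=\sum_{\substack{r\mid\gcd(m,n)\\ \gcd(r,N)=1}}r^{k-1}T_{mn/r^2}
$$
shows that the operators $T_n$ generate $\mathbb T$ as an additive
group. Let $f_1,\ldots,f_d$ be a basis of $S_k(\Gamma_0(N))$ with
integer coefficients. These forms lie in $S_k(4N)$. For $T\in\mathbb T$
let $\iota(T)$ be the vector of the first coefficients of
$Tf_1,\ldots,Tf_d$. Then $\iota(T_n)=\va(n)$, so $\iota(\mathbb T)=L$.
The coordinates of $\iota(T)$ are $O(\|T\|)$.

The map $\iota$ is injective. Indeed, if $\iota(T)=0$, then the first
coefficient of $Tf$ vanishes for every $f$ in the space. The $n$th
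coefficient of $Tf$ is the first coefficient of $T(T_nf)$, so $T=0$.

The result now follows from Theorem~\ref{thm:main} with
$(M_1,\ldots,M_d)=\iota(T)$.

\section{Proof of Theorem~\ref{thm:siegel}}

First let $F\in S_k(N)$. Write $F=\sum_jc_jf_j$, where the $c_j$ are
complex numbers and the $f_j\in S_k(N)$ have integer coefficients. The
map $(x_j)\mapsto\sum_jc_jx_j$ sends $\va(n)$ to the $n$th coefficient
of $F$. It therefore sends $L$ onto the group generated by these
coefficients, and Theorem~\ref{thm:main} gives the assertion.

Now let $F$ be a Siegel cusp form, with coefficients $a(T)$ indexed by
the positive definite half-integral matrices of order $g$.
By~\cite{Shim3}, $F$ is a linear combination of Siegel modular forms
with integer coefficients. Hence the group $L_F$ generated by all the
$a(T)$ is generated by finitely many of them. Let one of these have
index
$$
T=\begin{pmatrix}n_0&\mathbf{r}^t/2\\ \mathbf{r}/2&R\end{pmatrix},
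$$
where $R$ has order $g-1$. Put
$\theta=\frac14\mathbf{r}^tR^{-1}\mathbf{r}$ and
$$
h_T(z)=\sum_{n>\theta}
a\begin{pmatrix}n&\mathbf{r}^t/2\\ \mathbf{r}/2&R\end{pmatrix}
e^{2\pi i(n-\theta)z}.
$$
This is a component in the theta decomposition of the $R$th
Fourier--Jacobi coefficient of $F$. As such, it is a cusp form of weight
$k'=k-(g-1)/2\ge3/2$ on a congruence subgroup, see~\cite[\S5]{EZ}
and~\cite[\S3]{Zie}. So $h_T(Qz)\in S_{k'}(N')$ for suitable positive
integers $Q$ and $N'$.

Every nonzero coefficient of $h_T(Qz)$ is a coefficient of $F$, and the
group generated by them contains $a(T)$. Thus $L_F$ is the sum of the
coefficient groups of finitely many forms $h_T(Qz)$. We apply the first
part of the theorem to each of these forms and discard the zero terms.
Every element of $L_F$ is then a sum of a bounded number of coefficients
of $F$, as required.

\end{document}
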